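\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\renewcommand{\P}{\mathbb P}

\title{Optimal Backlog of Multiprocessor Cup Games\\ over Unbounded Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $p$-processor cup game, a filler repeatedly distributes $p$ units of water among $n$ cups, at most one unit per cup, and an emptier removes up to one unit from each of $p$ cups. The backlog is the largest fill. Against an oblivious filler, Kuszmaul bounded the backlog by $O(\log p+\log\log n)$ for quasipolynomially many steps. He raised the question whether backlog $o(\log n)$ can be guaranteed at every prescribed time of an arbitrarily long game without resource augmentation, and he ruled this out for restricted classes of emptiers.

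\smallskip
We answer the question for general emptiers and all $1\le p<n$. The smallest backlog that can be guaranteed with high probability at every prescribed time is
\[
\ln p+\ln\min\{p,n-p\}\pm O(\log\log n),
\]
and its order is $\log p+\log\log n$. Such unending guarantees therefore exist if and only if $p=n^{o(1)}$. We also determine the optimal backlog against an adaptive filler up to an additive constant: it is $\ln p+\ln(n-p)\pm O(1)$.

\smallskip
The lower bounds come from a finite forcing strategy that independent random pours eventually carry out, with irreversible effect. The upper bound combines a deterministic buffer with a simulated single processor, whose state is controlled by population layers and polynomially many checkpoints.
\end{abstract}

\section{Introduction}

The $p$-processor cup game is played on $n$ initially empty cups. In step $t$, the \emph{filler} chooses a \emph{pour} $a_t\in[0,1]^n$ with $\sum_ia_t(i)\le p$ and adds $a_t(i)$ units of water to cup $i$. The \emph{emptier} then \emph{serves} $p$ distinct cups, removing one unit from each, or the entire content if that is less. We write $f_i(t)$ for the \emph{fill} of cup $i$ at the end of step $t$, and we call
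\[
B_t:=\max_{1\le i\le n}f_i(t)
\]
the \emph{backlog}. Cups represent tasks, water represents outstanding work, and a task can use only one processor at a time. The problem goes back to Liu \cite{Liu69}, and its variants appear in scheduling, buffer management and the deamortization of data structures \cite{DS87,DR91,ABF03,BFK19}. An \emph{adaptive} filler sees the fills. Against such a filler, Greedy, which serves the $p$ fullest cups, has backlog $O(\log n)$, and every emptier can be forced to backlog $\Omega(\log(n-p))$ \cite{Kus20}.

\paragraph{Randomized emptiers.}
An \emph{oblivious} filler fixes its pours in advance, and against it randomization helps. Bender, Farach-Colton and Kuszmaul \cite{BFK19} obtained backlog $O(\log\log n)$ with high probability at every step, provided that the emptier is somewhat faster than the filler. This assumption is called \emph{resource augmentation}. Without it, Kuszmaul \cite{Kus20} proved the bound $O(\log p+\log\log n)$ for the first $2^{\mathrm{polylog}(n)}$ steps.

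\paragraph{A question about the horizon.}
Following \cite{Kus20}, an emptier has an \emph{unending guarantee} if, at every prescribed time $t$, however large, its backlog is $o(\log n)$ with at least constant probability. Kuszmaul raised the question whether such guarantees are possible in the multiprocessor game without augmentation. He showed that greedy-like emptiers have none \cite{Kus20}, and later that monotone memoryless emptiers have none \cite{Kus21}. These results leave general emptiers open.

\paragraph{Why long horizons matter.}
Our approach comes from Wengiel's work on online discrepancy \cite{Wen26}, which rests on two complementary observations. First, a long random input contains every finite adaptive strategy, so no algorithm can prevent bad states. Second, an algorithm may still recover from them. To prove a bound at a prescribed time, one must then control the number of high coordinates, level by level, without a union bound over the past.

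Both observations take a new form in the cup game. If the filler pours $p$ units per step into a fixed set of cups, the total fill of that set can never decrease. Some bad states therefore admit no recovery, and a single occurrence of a forcing strategy affects all later times. The task is to find out exactly how much permanent damage can be forced, and to design an emptier that recovers from everything else.

\paragraph{Our answers.}
The permanent damage depends on the number of processors. For $p\le n/2$, it amounts to a backlog of about $2\ln p$, whatever the number of cups. One emptier matches this bound at all times up to an additive term $O(\log\log n)$.

\subsection{Main results}

Let $H_j:=1+\frac12+\dots+\frac1j$, and put
\[
\ell(n,p):=\ln p+\ln\min\{p,n-p\}.
\]
Emptiers may use private randomness and remember the whole history. There is no resource augmentation.

\paragraph{Backlog at a prescribed time.}

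\begin{theorem}[Backlog at every prescribed time]\label{thm:main}
Let $1\le p<n$.
\begin{enumerate}[label=(\alph*)]
\item\label{main:lower} \emph{Lower bound.} There are a distribution on pours and an integer $t_0\le\exp(Cp^4\ln^2(2p))$ such that, for independent pours with this distribution, every emptier satisfies
\[
\P\big\{B_t\ge\ell(n,p)-\ln\ln(3p)-13\big\}\ge1-e^{-\lfloor t/t_0\rfloor}\qquad\text{for all }t.
\]
\item\label{main:upper} \emph{Upper bound.} There is a randomized emptier, depending only on $n$ and $p$, such that, for every oblivious filler, every $t$ and every $0<\delta<1$,
\[
\P\big\{B_t>\ell(n,p)+C\ln\ln(16n/\delta)\big\}\le\delta.
\]
Moreover, this emptier always has backlog $O(\log n)$.
\end{enumerate}
Here $C$ is an absolute constant.
\end{theorem}

Let $b(n,p,\delta)$ be the infimum of all $b$ for which some emptier satisfies $\P\{B_t>b\}\le\delta$ for every oblivious filler and every $t$.

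\begin{corollary}[Unending guarantees]\label{cor:value}
Let $1\le p<n$.
\begin{enumerate}[label=(\alph*)]
\item For every $0<\delta<1$,
\[
\ell(n,p)-\ln\ln(3p)-13\le b(n,p,\delta)\le\ell(n,p)+C\ln\ln(16n/\delta).
\]
\item For fixed $\gamma>0$ and $n\ge n_0(\gamma)$, we have $b(n,p,n^{-\gamma})\asymp_\gamma\log p+\log\log n$.
\item For fixed $0<\delta<1$ and $p=p(n)$, we have $b(n,p,\delta)=o(\log n)$ if and only if $p=n^{o(1)}$.
\end{enumerate}
\end{corollary}

Part~(c) answers Kuszmaul's question. Part~(b) shows that the order he obtained for quasipolynomial horizons is achievable at all times, and that it is then optimal for every $p$. For $(\log n)^{\omega(1)}\le p\le n/2$, part~(a) gives $b(n,p,n^{-\gamma})=(2+o(1))\ln p$.

\paragraph{Worst-case backlog.}
The same arguments determine the deterministic optimum.

\begin{theorem}[Adaptive fillers]\label{thm:adaptive}
Let $1\le p<n$.
\begin{enumerate}[label=(\alph*)]
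\item\label{ad:upper} Greedy satisfies $B_t\le H_p+H_{n-p}+1$ for every filler and every $t$.
\item\label{ad:lower} Against every emptier, an adaptive filler can force $B_t\ge H_{p+1}+H_{n-p+1}-\frac92$ for some $t$. Independent pours with a suitable distribution do the same almost surely.
\end{enumerate}
\end{theorem}

Thus the maximum over all times and the backlog at a prescribed time behave differently. For $p=n^\alpha$ with fixed $0<\alpha<1$, their optimal values are $(1+\alpha+o(1))\ln n$ and $(2\alpha+o(1))\ln n$. For $p\ge n/2$, they differ by only $O(\log\log n)$.

\subsection{Comparison with previous work}

Table~\ref{tab:comparison} lists the closest results.

\begin{table}[t]
\centering
\caption{Backlog in the $p$-processor cup game. Only the second row assumes resource augmentation.}
\label{tab:comparison}
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
\textbf{Work}&\textbf{Filler and times}&\textbf{Guarantee and scope}\\
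\midrule
\cite{Kus20}&Adaptive; all times&$O(\log n)$ and $\Omega(\log(n-p))$\\
\cite{BFK19}&Oblivious; each time&$O(\log\log n)$ for suitable augmentation\\
\cite{Kus20}&Oblivious; first $2^{\mathrm{polylog}(n)}$ steps&$O(\log p+\log\log n)$\\
\cite{Kus20,Kus21}&Oblivious; each time&No unending guarantee for greedy-like or monotone memoryless emptiers\\
\midrule
Theorem~\ref{thm:main}&Oblivious; each time&$\ell(n,p)\pm O(\log\log n)$, optimal over all emptiers\\
Theorem~\ref{thm:adaptive}&Adaptive; all times&$\ln p+\ln(n-p)\pm O(1)$\\
\bottomrule
\end{tabularx}
\end{table}

\paragraph{Adaptive fillers.}
Adler et al.\ \cite{ABF03} analyzed Greedy for $p=1$, and Kuszmaul \cite{Kus20} did so for all $p$. Our Lemma~\ref{lem:greedy}, which gives Theorem~\ref{thm:adaptive}\ref{ad:upper}, is his argument by skewed averages and record-setting steps. We track the constants and replace the number of cups by a bound on the amount of water. His lower bound pours one unit into each of $p-1$ \emph{anchors} and plays a single-processor strategy on the other cups, and this is the second phase of our forcing strategy. Our first phase supplies the additional term $\ln p$. It shows, for instance, that the optimum is logarithmic even for $p=n-1$.

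\paragraph{Oblivious fillers.}
Against general emptiers, the known lower bounds were $\Omega(\log\log(n/p))$ with inverse polynomial probability \cite{DR91,BFK19} and $\Omega(\log\log p)$ with constant probability \cite{Kus20}. Theorem~\ref{thm:main}\ref{main:lower} improves the latter exponentially at late times. It also contrasts with the augmented game, in which a large $p$ allows constant backlog with probability close to one \cite{BFK19}. Our emptier uses the random offsets of \cite{BFK19}, and a doubly exponential decay over levels already appears in \cite{Kus20}. There the decay is proved simultaneously for all steps up to the horizon, which is impossible in an unending game. For variants with a changing number of processors or with imperfect information, see \cite{KW21,KN22,JKL26}.

\paragraph{Long horizons in online discrepancy.}
Proposition~\ref{prop:block} adapts the block bound of \cite[Section~4.3]{Wen26}. Realizing an adaptive strategy by random guesses is an older idea \cite{AAN98,BS20}, and Kuszmaul's impossibility results also use it. Section~\ref{sec:terminal} follows the plan of the terminal analysis in \cite[Sections~3.4 and~7]{Wen26}, whose layered induction descends from balanced allocations \cite{ABKU99}. That analysis uses one window before the prescribed time. A filler, however, may ignore a cup for arbitrarily long, so no window of bounded length determines its fill. We replace the window by checkpoints attached to the individual cups. All estimates that we need are proved below, apart from Bernstein's inequality.

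\subsection{Organization}

Section~\ref{sec:overview} outlines the arguments, and Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:lower} proves both lower bounds. Section~\ref{sec:greedy} analyzes Greedy, and Section~\ref{sec:terminal} proves Theorem~\ref{thm:main}\ref{main:upper}. The corollary is derived in Section~\ref{sec:corollary}, and Section~\ref{sec:open} states two questions.

\section{Technical overview}\label{sec:overview}

\subsection{Lower bounds: lowering two cups and raising two others}

Consider $p+k$ cups. With $p-1$ anchors, the filler can raise two of the other cups to a fill of about $\ln k$. This increases the total of the $p+1$ fullest cups only if two of those cups hold less than $\ln k$. A mirror strategy makes room. By pouring slightly less than one unit into a shrinking subset of the fullest cups, the filler moves about $\ln p$ units out of each of two cups and into the others. Alternating the two phases increases the total until the $p$ fullest cups have average fill about $\ln p+\ln k$.

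Random pours eventually follow this strategy, and the water then stays in the $p+k$ cups forever. Taking $k\approx p/\ln p$ ensures that spreading it over all these cups lowers the average by only $O(1)$.

\subsection{Upper bound: a buffer, a simulation and a queue}

A cup that receives a full unit in every step can never be lowered. The emptier must therefore prevent rare fluctuations of its own random choices from accumulating in such a cup. Our emptier has three parts.

All water first enters a deterministic \emph{buffer} that is served greedily. When the buffer leaves processors unused, we skim a thin layer from its remaining cups. Skimming ensures that, apart from its $p$ fullest cups at their peak, the buffer holds only $O(p\log n)$ water. Greedy then keeps its levels below $\ell(n,p)+O(\log\log n)$.

The skimmed water enters a \emph{simulation} of a single processor, which makes one move for each unused processor. The simulation may ask for a cup that is already being served in the current step, so its requests wait in a \emph{queue}. The layers are thin enough that a request is executed before its cup receives much more than one further unit. The random part of each fill is thus bounded by the state of the simulation at one deterministic earlier time.

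\subsection{Population control at polynomially many checkpoints}

The simulation rounds the water to unit jobs by random offsets. It serves a cup with the most pending jobs and breaks ties in favor of the most recent job. Suppose that some cup exceeds level $L$ at time $T$, and consider the last service to a cup $c$ that ends below $L$. The time of this service may be one of arbitrarily many, and it may be exceptional. The tie rule shows, however, that every cup that has received a unit of water since the last job of $c$ is below level $L$ at that moment. These cups cannot contribute to the excess.

The other cups have received less than $n$ units in total since that job, so $O(n)$ checkpoints describe them up to an additive error of one. A union bound over $c$ and its checkpoints then shows that a population $N$ at one level leaves an excess of only $O(\sqrt{N\log n}+\log n)$ above it.

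\section{Preliminaries}\label{sec:prelim}

We write $[m]:=\{1,\dots,m\}$ and $x_+:=\max\{x,0\}$, and we use $\ln j\le H_j\le1+\ln j$. The \emph{total} of a set of cups is the sum of their fills. Time $t$ means the end of step $t$. Unspecified ties are broken by index.

\paragraph{Virtual levels.}
Suppose that $v(t)\in[0,\infty)^n$ for all $t\ge0$, and that
\begin{equation}\label{eq:virtual}
v(t)=v(t-1)+a_t-\mathbf 1_{E_t},\qquad|E_t|\le p.
\end{equation}
If the emptier serves the cups in $E_t$, together with arbitrary further cups, then $f_i(t)\le v_i(t)$ for all $i$ and $t$. This follows by induction from $f_i(t)\le(f_i(t-1)+a_t(i)-\mathbf 1_{E_t}(i))_+$.

\paragraph{Concentration.}
We use Bernstein's inequality in the following form. If $X$ is a sum of independent centered variables of absolute value at most one, and $\operatorname{Var}X\le M$, then
\begin{equation}\label{eq:bernstein}
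\P\big\{X>\sqrt{2M\lambda}+\lambda\big\}\le e^{-\lambda}\qquad(\lambda>0).
\end{equation}

\section{Universal lower bounds over long horizons}\label{sec:lower}

Throughout this section, $1\le k\le n-p$ and
\[
m:=p+k,\qquad h:=H_{p+1}+H_{k+1}-\tfrac92.
\]
We call a state \emph{heavy} if some $p$ cups of $[m]$ have total at least $ph$.

\subsection{A finite forcing strategy}

For disjoint sets $A,R\subseteq[m]$ with $R\ne\emptyset$, we define two kinds of pours. Both give one unit to each cup of $A$ and nothing to the cups outside $A\cup R$.
\begin{itemize}
\item If $|A|+|R|=p+1$, the \emph{lowering pour} gives $1-1/|R|$ to each cup of $R$.
\item If $|A|=p-1$, the \emph{raising pour} gives $1/|R|$ to each cup of $R$.
\end{itemize}
Each of them distributes exactly $p$ units. Let $\mathcal V$ be the set of these pours, so that $|\mathcal V|\le2\cdot3^m$.

\begin{lemma}[Forcing a heavy state]\label{lem:forcing}
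There is an integer $D=O(m^3\ln^2m)$ such that, from every state and against every emptier, an adaptive filler using pours from $\mathcal V$ reaches a heavy state within $D$ steps.
\end{lemma}

\begin{proof}
We may assume $h>0$. The filler plays in rounds and stops as soon as the state is heavy. Let $\Phi$ be the total of the $p+1$ fullest cups of $[m]$. We show that each completed round increases $\Phi$ by at least one.

\emph{Choice of the active set.}
At the start of a round, let $F$ consist of the $p+1$ fullest cups of $[m]$, with fills $\varphi_1\le\dots\le\varphi_{p+1}$ and total $\Phi_0$. The state is not heavy, so $\sum_{j=2}^{p+1}\varphi_j<ph$. Moreover,
\[
\sum_{j=2}^{p+1}H_j=(p+2)(H_{p+1}-1)\ge p(H_{p+1}-1).
\]
Hence some $j\in\{2,\dots,p+1\}$ satisfies
\begin{equation}\label{eq:choice}
\varphi_j-H_j<h-H_{p+1}+1=H_{k+1}-\tfrac72.
\end{equation}
Let $R$ consist of the $j$ lowest cups of $F$.

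\emph{First phase.}
While $|R|\ge3$, use the lowering pour for $(F\setminus R,R)$. It puts $p$ units into $F$, so the total of $F$ does not decrease. If at least two cups of $R$ are not served, then at most $p-1$ cups of $F$ are served. In that case the total of $F$ grows by at least one, and we end the round. Otherwise, delete from $R$ its unserved cup, or an arbitrary cup if all were served.

Suppose that the phase ends with $|R|=2$, and put $A:=F\setminus R$, so that $|A|=p-1$. The two remaining cups were served in every step of the phase. In the step in which $R$ had size $i$, the set $A$ therefore received $p-2(1-1/i)$ units and lost at most $p-2$. Its total grew by at least $2/i$ in that step. At the start of the round, the two remaining cups held at most $\varphi_j$ each. By \eqref{eq:choice}, the total of $A$ is now at least
\begin{equation}\label{eq:anchors}
\Phi_0-2\varphi_j+2\big(H_j-\tfrac32\big)>\Phi_0-2H_{k+1}+4.
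\end{equation}

\emph{Second phase.}
Keep $A$ fixed, and begin an \emph{attempt} with $R:=[m]\setminus A$, a set of size $k+1$. While $|R|\ge3$, use the raising pour for $(A,R)$. No cup of $A$ decreases under this pour. If at least two cups of $R$ are served, then some cup of $A$ is not served. In that case the total of $A$ grows by at least one, and we begin a new attempt. Otherwise, delete from $R$ its served cup, or an arbitrary cup if none was served.

The round ends when an attempt reaches $|R|=2$. The two remaining cups were never served during this attempt, so each holds at least $\sum_{i=3}^{k+1}1/i=H_{k+1}-\frac32$. Together with \eqref{eq:anchors}, this gives $\Phi>\Phi_0+1$.

\emph{Duration.}
In a state that is not heavy, $\Phi<(p+1)h\le mh$, and the total of $A$ is less than $ph$. Hence there are at most $mh+1$ rounds, each with at most $mh+1$ attempts. The first phase and each attempt take at most $m$ steps. We may therefore take $D:=\lceil m(mh+2)^2\rceil$, and $h\le2H_m$ gives the stated order.
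\end{proof}

\subsection{Realization and the block bound}

\begin{proposition}[Block bound]\label{prop:block}
Let the pours be independent and uniform on $\mathcal V$, and put $t_0:=D|\mathcal V|^D$. For every emptier and every $t$, with probability at least $1-e^{-\lfloor t/t_0\rfloor}$, a heavy state occurs by time $t$. On this event, $B_t\ge ph/m$.
\end{proposition}

\begin{proof}
Split time into blocks of $D$ steps, and start the strategy of Lemma~\ref{lem:forcing} afresh in each block. Its next pour is determined by the past. The actual next pour is independent of the past and of the emptier's random bits, so it agrees with the strategy with conditional probability $1/|\mathcal V|$. Each block thus produces a heavy state with conditional probability at least $|\mathcal V|^{-D}$. The probability that none of the first $\lfloor t/D\rfloor$ blocks does so is at most
\[
\exp\big(-\lfloor t/D\rfloor\,|\mathcal V|^{-D}\big)\le e^{-\lfloor t/t_0\rfloor}.
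\]
Every step adds $p$ units to $[m]$ and removes at most $p$. After a heavy state, the total of $[m]$ is therefore always at least $ph$, and some cup holds at least $ph/m$.
\end{proof}

\subsection{Proof of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}\ref{ad:lower}]
Take $k=n-p$. A heavy state has backlog at least $h$, so Lemma~\ref{lem:forcing} and Proposition~\ref{prop:block} give the two assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:lower}]
Take $k:=\min\{n-p,\lceil p/\ln(3p)\rceil\}\le p$ in Proposition~\ref{prop:block}. Then $m\le2p$, which gives the bound on $t_0$, and
\[
h\ge\ln p+\ln k-\tfrac92\ge\ell(n,p)-\ln\ln(3p)-\tfrac92.
\]
Since $h\le2H_{p+1}$ and $H_{p+1}\le2\min\{p,\ln(3p)\}$,
\[
h-\frac{ph}m=\frac{kh}m\le2H_{p+1}\Big(\frac1{\ln(3p)}+\frac1p\Big)\le8.
\]
Combining the two estimates proves the claim.
\end{proof}

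\section{Upper bounds for Greedy}\label{sec:greedy}

We analyze a slightly more general process, which includes both Greedy and the buffer of Section~\ref{sec:terminal}. Start with levels $u(0)=0$. In step $t$, add the pour $a_t$. Let $G_t$ consist of the $p$ highest cups if at least $p$ cups now have level at least one, and of all cups of level at least one otherwise. Subtract one from each cup of $G_t$. If $|G_t|<p$, arbitrary further amounts may be removed from the cups outside $G_t$, as long as the levels stay nonnegative. We call this a \emph{greedy process}. It has the following properties.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} No cup of $G_t$ rises in step $t$.
\item\label{G2} The total of a set that contains $p$ cups of $G_t$ does not increase in step $t$.
\item\label{G3} If a cup outside $G_t$ ends step $t$ at a level $x\ge1$, then $|G_t|=p$, and every cup of $G_t$ ends the step at level at least $x-1$.
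\end{enumerate}

\begin{lemma}[Greedy with little water]\label{lem:greedy}
Let $K\ge1$ be an integer. Suppose that, in every step $t$ in which the total of all cups increases, the cups outside $G_t$ end with total at most $K$. Then all levels of the greedy process are at most $H_p+H_{k_*}+1$, where $k_*:=\min\{K,n-p\}$.
\end{lemma}

\begin{proof}
Fix a horizon $T$. Let $u_{(1)}(t)\ge\dots\ge u_{(n)}(t)$ be the sorted levels, and put $u_{(n+1)}:=0$. Define
\[
S_j(t):=\sum_{i\le j}u_{(i)}(t),\qquad P_j:=\max_{t\le T}S_j(t),
\]
and let $t_j$ be the first time at which $S_j=P_j$. We may assume $P_1>0$, so that every $t_j$ is positive.

\emph{Step 1: record times.}
We claim that
\begin{equation}\label{eq:record}
u_{(j+1)}(t_j)\ge u_{(p)}(t_j)-1\qquad(p\le j\le n).
\end{equation}
Let $F$ consist of the $j$ highest cups at time $t_j$. Its total increases in step $t_j$, so by \ref{G2} it contains at most $p-1$ cups of $G_{t_j}$. Hence one of its $p$ highest cups lies outside $G_{t_j}$, and this cup ends at a level $x\ge u_{(p)}(t_j)$. If $x<1$, the claim is trivial. Otherwise, \ref{G3} gives a cup of $G_{t_j}\setminus F$ at level at least $x-1$, which proves \eqref{eq:record}.

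\emph{Step 2: the cups beyond rank $p$.}
For $1\le k\le n-p$, put $g_k:=(P_{p+k}-P_p)/k$. At time $t_{p+k}$, the cups of ranks $p+1,\dots,p+k$ have average level at least $g_k$, so $u_{(p)}(t_{p+k})\ge g_k$. For $k<n-p$, \eqref{eq:record} gives $P_{p+k+1}\ge P_{p+k}+g_k-1$, that is,
\[
g_k\le g_{k+1}+\frac1{k+1}.
\]
For $k=n-p$, it gives $g_{n-p}\le1$. By the hypothesis and induction on time, the total of all cups never exceeds $P_p+K$ up to time $T$. Hence $g_K\le1$ if $K\le n-p$. In either case $g_{k_*}\le1$, and therefore $g_1\le H_{k_*}$. Applying \eqref{eq:record} with $j=p$, we obtain
\begin{equation}\label{eq:rankp}
u_{(p)}(t_p)\le P_{p+1}-P_p+1\le H_{k_*}+1.
\end{equation}

\emph{Step 3: the $p$ highest cups.}
We claim that
\begin{equation}\label{eq:top}
S_j(t)+(p-j)\big(u_{(j)}(t)-1\big)\le P_p\qquad(t\le T,\ 1\le j\le p).
\end{equation}
This is clear if $x:=u_{(j)}(t)<1$. Otherwise, let $F$ consist of the $j$ highest cups at time $t$, and let $t'\le t$ be the last step with $F\not\subseteq G_{t'}$. Such a step exists by \ref{G1}, because all levels start at zero. Again by \ref{G1}, each cup of $F$ is at least as high at time $t'$ as at time $t$. By \ref{G3}, at least $p-j$ cups outside $F$ have level at least $x-1$ at time $t'$. Thus $S_p(t')$ is at least the left side of \eqref{eq:top}.

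Let $\mu_i$ be the average level of the cups of ranks $p-i+1,\dots,p$ at time $t_p$. For $1\le i<p$, \eqref{eq:top} with $t=t_p$ and $j=p-i$ states that $u_{(p-i)}(t_p)\le\mu_i+1$. Hence $\mu_{i+1}\le\mu_i+1/(i+1)$, and \eqref{eq:rankp} yields
\[
P_p/p=\mu_p\le\mu_1+H_p-1\le H_p+H_{k_*}.
\]
Finally, \eqref{eq:top} with $j=1$ gives $u_{(1)}(t)\le P_p/p+1$ for all $t\le T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}\ref{ad:upper}]
The fills under Greedy form a greedy process. If their total increases in step $t$, then $|G_t|<p$, and every cup outside $G_t$ holds less than one unit. Lemma~\ref{lem:greedy} thus applies with $K=n$.
\end{proof}

\section{Backlog at every prescribed time}\label{sec:terminal}

Sections~\ref{sec:recency} and~\ref{sec:layers} analyze the simulated processor. Sections~\ref{sec:emptier} and~\ref{sec:queue} build the $p$-processor emptier from it, and Section~\ref{sec:proof} completes the proof.

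\subsection{The recency rule}\label{sec:recency}

Fix a deterministic sequence of pours $w_1,w_2,\ldots\in[0,1]^n$, each of total at most one, and write
\[
W_i(s,t]:=\sum_{s<t'\le t}w_{t'}(i).
\]
Let $U_1,\dots,U_n$ be independent and uniform on $[0,1)$. Cup $i$ receives a \emph{job} in step $t$ if $\lfloor U_i+W_i(0,t]\rfloor>\lfloor U_i+W_i(0,t-1]\rfloor$. Let $J_i(s,t]$ be the number of its jobs in $(s,t]$. We always have
\begin{equation}\label{eq:round}
\big|J_i(s,t]-W_i(s,t]\big|<1.
\end{equation}
For fixed $s$ and $t$, the variable $J_i(s,t]$ depends only on $U_i$ and has mean $W_i(s,t]$. It is positive with probability $\min\{1,W_i(s,t]\}$, and its variance is at most this number. These facts hold because the fractional part of $U_i+W_i(0,s]$ is uniform.

\begin{definition}[Recency rule]
In each step, after the new jobs have arrived, consider the cups with the largest number of pending jobs. Serve one whose latest job is most recent, removing one of its pending jobs. If no job is pending, do nothing.
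\end{definition}

Let $z_i(t)$ be the number of pending jobs of cup $i$ at time $t$, and let $y_i(t)$ be $z_i(t)$ plus the fractional part of $U_i+W_i(0,t]$. Thus $y_i$ is nonnegative, grows by the water poured into cup $i$, and drops by one at each service.

We fix a time $T$ and define the \emph{population} and the \emph{excess} at level $L$ by
\[
N_L:=|\{i:z_i(T)\ge L\}|,\qquad Z_L:=\sum_i(z_i(T)-L)_+.
\]
For integers $L\ge1$, they satisfy $N_L=Z_{L-1}-Z_L$. If cup $c$ receives a job by time $T$, let $\sigma_c$ be the step of its last job up to $T$. This time depends only on $U_c$. For $\sigma_c\le s\le T$, define the set of \emph{light} cups
\[
\Lambda_c(s):=\{i\ne c:W_i(\sigma_c,s]<1\},
\]
and put
\[
X_c(s):=\sum_{i\in\Lambda_c(s)}\big(J_i(s,T]-W_i(s,T]\big),\qquad
Y_c(s):=|\{i\in\Lambda_c(s):J_i(s,T]\ge1\}|.
\]

\begin{lemma}[Witness for an excess]\label{lem:witness}
For all values of the offsets and every integer $L\ge1$, we have $Z_L\le N_L$. If $Z_L\ge1$, then there are a cup $c$ and a time $s\in[\sigma_c,T]$ such that
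\begin{equation}\label{eq:witness}
Z_L\le X_c(s)\qquad\text{and}\qquad Z_L\le X_c(s)-Y_c(s)+N_L.
\end{equation}
\end{lemma}

\begin{proof}
Let $F:=\{i:z_i(T)\ge L\}$. Let $s\le T$ be the last step in which no cup of $F$ is served, or $s:=0$ if there is none. If $s=0$ or no cup is served in step $s$, then $z(s)=0$. Otherwise a cup $c\notin F$ is served in step $s$ and not again up to time $T$. Just before this service, it has at most $z_c(T)+1\le L$ pending jobs, and no cup has more. In all cases, $z_i(s)\le L$ for every $i$.

All $T-s$ later services go to $F$, and $T-s\ge\sum_iW_i(s,T]$. Consequently,
\begin{equation}\label{eq:balance}
Z_L\le\sum_{i\in F}\Big(J_i(s,T]-W_i(s,T]-\big(L-z_i(s)\big)\Big)-\sum_{i\notin F}W_i(s,T].
\end{equation}
By \eqref{eq:round}, each summand of the first sum is less than one, so $Z_L\le N_L$. The summand is negative if $z_i(s)\le L-1$.

Now let $Z_L\ge1$. Then some cup has $z_i(s)=L$. Hence a cup $c\notin F$ is served in step $s$, and it has exactly $L$ pending jobs just before the service. Since $z_c(T)\le L-1=z_c(s)$, it receives no job in $(s,T]$. Its latest job at step $s$ is therefore the one at $\sigma_c\le s$.

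Every cup $i\notin\Lambda_c(s)\cup\{c\}$ receives a job in $(\sigma_c,s]$. The tie rule would have preferred such a cup to $c$ if it had $L$ pending jobs, so $z_i(s)\le L-1$. We may thus delete all cups outside $\Lambda_c(s)$ from both sums in \eqref{eq:balance} without decreasing the right side. For a light cup outside $F$, we use
\[
-W_i(s,T]\le J_i(s,T]-W_i(s,T]-\mathbf 1\{J_i(s,T]\ge1\}.
\]
This gives $Z_L\le X_c(s)-|\{i\in\Lambda_c(s)\setminus F:J_i(s,T]\ge1\}|$, and \eqref{eq:witness} follows because $|F|=N_L$.
\end{proof}

\subsection{Checkpoints and layer iteration}\label{sec:layers}

\begin{lemma}[One layer]\label{lem:layer}
Let $\lambda\ge1$. With probability at least $1-4n^2e^{-\lambda}$, all integers $L\ge1$ satisfy
\begin{equation}\label{eq:layer}
Z_L\le2\sqrt{\lambda N_L}+7\lambda.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Checkpoints.}
Fix a cup $c$ and condition on a value of $U_c$ for which $\sigma_c$ is defined. As $s$ runs from $\sigma_c$ to $T$, the set $\Lambda_c(s)$ shrinks and the integer
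\[
\Big\lfloor\sum_{i\ne c}\min\{1,W_i(\sigma_c,s]\}\Big\rfloor
\]
increases. Each of them changes at most $n-1$ times. Hence $[\sigma_c,T]$ splits into at most $2n$ intervals on which both are constant. We call the first time of each interval a \emph{checkpoint} of $c$. The checkpoints and their light sets are deterministic given $U_c$.

Let $s$ lie in the interval with checkpoint $\tau$. The light cups receive less than one unit in total during $(\tau,s]$, and $J_i(s,T]\le J_i(\tau,T]$. Since
\[
X_c(s)-Y_c(s)=\sum_{i\in\Lambda_c(s)}\big((J_i(s,T]-1)_+-W_i(s,T]\big),
\]
we obtain
\begin{equation}\label{eq:checkpoint}
X_c(s)\le X_c(\tau)+1,\qquad X_c(s)-Y_c(s)\le X_c(\tau)-Y_c(\tau)+1.
\end{equation}

\emph{Concentration.}
For a checkpoint $\tau$, put $M:=\sum_{i\in\Lambda_c(\tau)}\min\{1,W_i(\tau,T]\}$. Given $U_c$, both $X_c(\tau)$ and $M-Y_c(\tau)$ satisfy the hypotheses of \eqref{eq:bernstein}. A union bound over the cups and their checkpoints shows that, with probability at least $1-4n^2e^{-\lambda}$, all of them satisfy
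\begin{equation}\label{eq:good}
X_c(\tau)\le\sqrt{2M\lambda}+\lambda,\qquad Y_c(\tau)\ge M-\sqrt{2M\lambda}-\lambda.
\end{equation}
This event does not depend on $L$.

\emph{The excess.}
Assume \eqref{eq:good} and $Z_L\ge1$. Take $c$ and $s$ from Lemma~\ref{lem:witness}, and let $\tau$ be the checkpoint of $s$. The second inequalities of \eqref{eq:witness} and \eqref{eq:checkpoint} give $Y_c(\tau)\le X_c(\tau)+N_L$. Therefore
\[
M\le2\sqrt{2M\lambda}+2\lambda+N_L\le\tfrac12M+6\lambda+N_L,
\]
that is, $M\le2N_L+12\lambda$. The first inequalities now give
\[
Z_L\le\sqrt{2\lambda(2N_L+12\lambda)}+\lambda+1\le2\sqrt{\lambda N_L}+7\lambda.\qedhere
\]
\end{proof}

\begin{proposition}[Levels of the simulation]\label{prop:single}
Let $n\ge2$. The recency rule always satisfies $y_i(T)<\lfloor\log_2n\rfloor+3$ for all $i$. For every fixed $T\ge0$ and $\lambda\ge1$,
\[
\P\Big\{\max_iy_i(T)\ge\log_2\log_2n+\log_2\lambda+9\Big\}\le4n^2e^{-\lambda}.
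\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:witness} gives $Z_1\le n$ and $Z_L\le Z_{L-1}-Z_L$. Thus the excess at least halves from each level to the next. Since it is an integer, it vanishes at level $\lfloor\log_2n\rfloor+2$. As $y_i<z_i+1$, this proves the first assertion.

On the event of Lemma~\ref{lem:layer}, we claim that $Z_L\le16\lambda n^{2^{1-L}}$ for all $L\ge1$. This is true for $L=1$. If $Z_{L-1}\le16\lambda x$ with $x\ge1$, then $N_L\le Z_{L-1}$ and \eqref{eq:layer} give $Z_L\le8\lambda\sqrt x+7\lambda\le16\lambda\sqrt x$, which proves the claim. In particular, $Z_L\le32\lambda$ at level $L=1+\lceil\log_2\log_2n\rceil$. After $\lfloor\log_2(32\lambda)\rfloor+1$ further levels, the excess vanishes. Hence $\max_iz_i(T)\le\log_2\log_2n+\log_2\lambda+8$.
\end{proof}

\subsection{The emptier}\label{sec:emptier}

Put $\kappa:=\lfloor\log_2n\rfloor+4$. The emptier maintains buffer levels $u$, one run of the recency rule, and a queue of requests ordered by age. Initially $u=0$ and the queue is empty.

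\begin{definition}[The emptier]\label{def:emptier}
Step $t$ consists of four operations.
\begin{enumerate}
\item \emph{Buffer.} Add $a_t$ to $u$, choose $G_t$ as in Section~\ref{sec:greedy}, and subtract one from each cup of $G_t$. Let $d_t:=p-|G_t|$ be the number of unused processors, and put
\[
\eta_t:=\frac{d_t}{2\kappa p}.
\]
\item \emph{Skimming.} Put $r_t(i):=\min\{u_i,\eta_t\}$ for $i\notin G_t$, and $r_t(i):=0$ for $i\in G_t$. If $\sum_ir_t(i)>d_t$, scale $r_t$ down to total $d_t$. Subtract $r_t$ from $u$.
\item \emph{Simulation.} Perform $d_t$ steps of the recency rule, each with the pour $r_t/d_t$. For each simulated service, append a request for the served cup to the queue.
\item \emph{Execution.} Scan the queue, beginning with the oldest request. \emph{Execute} and delete each request whose cup is not in $G_t$ and has had no request executed in this step. Stop after $d_t$ executions or at the end of the queue.
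\end{enumerate}
Let $E_t$ consist of $G_t$ and the cups of the executed requests. The emptier serves the cups in $E_t$.
\end{definition}

The quantities $u$, $G_t$, $d_t$ and $r_t$ depend only on the pours. Against an oblivious filler, the simulation thus receives a deterministic input, and the number of simulated steps up to any real time is deterministic.

From now on, $y_i(t)$ denotes the level of the simulation at the end of real step $t$, and $q_i(t)$ denotes the number of queued requests for cup $i$. The vector $u+y+q$ is nonnegative and satisfies \eqref{eq:virtual}. Hence
\begin{equation}\label{eq:threeparts}
f_i(t)\le u_i(t)+y_i(t)+q_i(t).
\end{equation}

\begin{lemma}[Buffer levels]\label{lem:buffer}
For all $i$ and $t$, we have $u_i(t)\le\ell(n,p)+\ln(2\kappa)+3$.
\end{lemma}

\begin{proof}
The buffer is a greedy process. Suppose that its total increases in step $t$. Then $d_t\ge1$ and $\sum_ir_t(i)<d_t$, so $r_t$ was not scaled down. Before skimming, every cup $i\notin G_t$ has $u_i<1$, and hence $u_i\le\min\{u_i,\eta_t\}/\eta_t=r_t(i)/\eta_t$. These cups therefore have total at most $d_t/\eta_t=2\kappa p$. Lemma~\ref{lem:greedy} applies with $K=2\kappa p$, and $\min\{K,n-p\}\le2\kappa\min\{p,n-p\}$.
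\end{proof}

\subsection{Clearance of the queue}\label{sec:queue}

We measure time separately for each cup. The \emph{clock} of cup $i$ is
\[
\theta_i(s,t]:=\sum_{s<t'\le t,\ i\notin G_{t'}}\eta_{t'}.
\]
It bounds the amount of water skimmed from cup $i$ during $(s,t]$. Let $\tau_i(t)$ be the largest $s<t$ with $\theta_i(s,t]\ge1$, or zero if there is no such $s$. This time depends only on the pours. Since $\eta_{t'}\le1/(2\kappa)$, we have $\theta_i(\tau_i(t),t]\le\frac32$.

\begin{lemma}[Queue clearance]\label{lem:queue}
For all $i$ and $t$, and all values of the offsets,
\begin{equation}\label{eq:queue}
y_i(t)+q_i(t)\le y_i(\tau_i(t))+\tfrac32.
\end{equation}
\end{lemma}

\begin{proof}
We prove \eqref{eq:queue} by induction on $t$, together with the bounds
\begin{equation}\label{eq:queuesize}
\max_iq_i(t)\le\kappa,\qquad\sum_iq_i(t)\le\kappa p.
\end{equation}
All three hold at time zero. Let $t\ge1$, fix $i$, and put $\tau:=\tau_i(t)$. Call a request \emph{old} if it is in the queue at time $\tau$.

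\emph{Old requests for $i$ are executed by time $t$.}
Suppose that one remains. Then $\tau>0$, so $\theta_i(\tau,t]\ge1$. Consider a step $t'\in(\tau,t]$ with $i\notin G_{t'}$ and $d_{t'}\ge1$. There are two possibilities.
\begin{itemize}
\item An old request for $i$ is executed. By \eqref{eq:queuesize} at time $\tau$, this happens in at most $\kappa-1$ steps. These steps contribute at most $(\kappa-1)/(2\kappa)<\frac12$ to the clock.
\item The scan stops before it reaches the oldest request for $i$. Then $d_{t'}$ old requests are executed. There are at most $\kappa p$ old requests, so these steps contribute at most $\kappa p/(2\kappa p)=\frac12$ to the clock.
\end{itemize}
Thus $\theta_i(\tau,t]<1$, a contradiction.

\emph{The bounds at time $t$.}
Every request for $i$ that is queued at time $t$ was therefore issued during $(\tau,t]$. The number of requests for $i$ issued in this interval is
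\[
y_i(\tau)+\sum_{\tau<t'\le t}r_{t'}(i)-y_i(t)\le y_i(\tau)+\tfrac32-y_i(t).
\]
This proves \eqref{eq:queue}. By Proposition~\ref{prop:single}, $y_i(\tau)<\kappa-1$, so the integer $q_i(t)$ is at most $\kappa$.

Finally, at most $d_t$ requests are appended in step $t$. If $d_t$ requests are executed, the queue does not grow. Otherwise $|E_t|<p$ and the scan reached the end of the queue, so all remaining requests belong to cups of $E_t$. There are then at most $\kappa p$ of them, which completes the induction.
\end{proof}

\subsection{Proof of the upper bound}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:upper}]
By \eqref{eq:threeparts} and Lemmas~\ref{lem:buffer} and~\ref{lem:queue}, the emptier of Definition~\ref{def:emptier} always satisfies
\[
B_t\le\ell(n,p)+\ln(2\kappa)+\tfrac92+\max_iy_i(\tau_i(t)).
\]
The right side is $O(\log n)$ by the first assertion of Proposition~\ref{prop:single}.

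Now fix an oblivious filler, a time $t$ and $0<\delta<1$, and put $\lambda:=\ln(4n^3/\delta)$. The times $\tau_1(t),\dots,\tau_n(t)$ correspond to at most $n$ deterministic times of the simulation. Apply Proposition~\ref{prop:single} at each of them. With probability at least $1-4n^3e^{-\lambda}=1-\delta$,
\[
B_t\le\ell(n,p)+\ln(2\kappa)+\log_2\log_2n+\log_2\lambda+14\le\ell(n,p)+C\ln\ln(16n/\delta).\qedhere
\]
\end{proof}

\section{The optimal unending guarantee}\label{sec:corollary}

\begin{proof}[Proof of Corollary~\ref{cor:value}]
The upper bound in (a) is Theorem~\ref{thm:main}\ref{main:upper}. For the lower bound, fix an emptier and choose $t$ so large that the probability in Theorem~\ref{thm:main}\ref{main:lower} exceeds $\delta$. By averaging, it also exceeds $\delta$ for some deterministic sequence of pours. Part~(c) and the upper bound in (b) follow from (a), because $\ln p\le\ell(n,p)\le2\ln p$.

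For the lower bound in (b), write $b:=b(n,p,n^{-\gamma})$. Part~(a) gives $b\ge\frac12\ln p-O(1)$. The doubly logarithmic term is known \cite{DR91,BFK19}, and we include a short proof. Put
\[
\nu:=\Big\lfloor\log_2\frac{\gamma\ln n}{2p}\Big\rfloor,
\]
and suppose that $\nu\ge1$. The filler starts with $p2^\nu$ active cups, which is at most $n$ for $n\ge n_0(\gamma)$. For $j=\nu,\dots,1$, it gives $2^{-j}$ to each of the $p2^j$ active cups in each of $2^{j-1}$ steps, and then keeps a uniformly random half of them active.

In each of these stages, every active cup receives half a unit, and at most half of the active cups are served. The retained half consists of unserved cups with conditional probability at least $2^{-p2^j}$. Hence the final backlog is at least $\nu/2$ with probability at least $2^{-p2^{\nu+1}}\ge2^{-\gamma\ln n}>n^{-\gamma}$. By averaging, $b\ge\nu/2$, which also holds trivially if $\nu\le0$. Thus
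\[
b\ge\tfrac12\log_2\ln n-\tfrac12\log_2p-O_\gamma(1).
\]
Adding three times the first bound gives $4b\ge\frac12(\ln p+\ln\ln n)-O_\gamma(1)$, and (b) follows for large $n$.
\end{proof}

\section{Open questions}\label{sec:open}

\paragraph{The second-order term.}
Our bounds on $b(n,p,\delta)$ differ by a doubly logarithmic additive term. The lower bound loses $\ln\ln p$ because the forced water can be spread over the additional $k$ cups, and we do not know whether an emptier can benefit from this loss.

\begin{question}[Second-order term]
Is $b(n,p,\frac12)=2\ln p-\ln\ln p+O(1)$, uniformly for $p\ge2$ and $n\ge2p$?
\end{question}

\paragraph{The onset of the lower bound.}
The time $t_0$ in Theorem~\ref{thm:main}\ref{main:lower} does not depend on $n$, but it is exponential in a power of $p$. We have not tried to optimize this power.

\begin{question}[Onset]
For $n=2p$, what is the smallest time at which an oblivious filler can force backlog $(2-o(1))\ln p$ with constant probability against every emptier?
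\end{question}

\end{document}
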